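\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathsf{ATR}_0}}
\newcommand{\PCA}{\ensuremath{\Pi^1_1\text{-}\mathsf{CA}_0}}
\newcommand{\BI}{\ensuremath{\mathsf{BI}}}
\newcommand{\RFN}{\ensuremath{\mathsf{RFN}}}
\newcommand{\SG}{\ensuremath{\mathsf{SG}}}
\newcommand{\ASG}{\ensuremath{\mathsf{ASG}}}
\newcommand{\HJ}{\operatorname{HJ}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\N}{\mathbb N}
\newcommand{\Inf}{[\N]^{\N}}
\newcommand{\bx}{\mathbf x}

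\begin{document}

\title{The Strength of the Shift Graph Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the reverse mathematical strength of the theorem of Kechris, Solecki and Todor\v{c}evi\'c that the shift graph has infinite Borel chromatic number. Already for three colors, it is equivalent over \ACA{} to the existence, for every set $Z$ and well-order $\alpha$, of an $\omega$-model in which the $\alpha$th hyperjump of $Z$ exists. Hence there is an $\omega$-model of $\Pi^1_1$ comprehension and bar induction in which every graph generated by a Borel function, and every hyperfinite locally finite Borel forest, has a Borel 3-coloring. We also show that the theorem for arithmetical colorings axiomatizes the $\Pi^1_2$ consequences of \PCA.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on Borel chromatic numbers usually come from one of four properties of Borel sets: the property of Baire, measurability, the Ramsey property, or determinacy. Towsner, Weisshaar and Westrick \cite{TWW} used Reverse Mathematics to ask whether such tools can be avoided, and showed that several lower bounds fail in the $\omega$-model of hyperarithmetic sets. Their counterexamples use Borel codes of nonstandard rank in a model where \ATR{} fails. So they do not tell us whether a lower bound can need more than the basic theory of Borel sets, measure and category included, which \ATR{} supplies. In this paper we find the exact strength of the standard lower bound that comes from the Ramsey property. It is provable in none of the five usual subsystems of second order arithmetic.

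The \emph{shift graph} has the infinite subsets of $\N$ as its vertices, and joins $x$ to $Sx=x\setminus\{\min x\}$. It is acyclic and locally finite. Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} showed that it has no Borel coloring with finitely many colors: by the Galvin--Prikry theorem \cite{GP}, some $x$ has all its infinite subsets in one color class, and $x$ and $Sx$ are two of them. This example underlies the complexity theorem of Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} and much later work. The proof uses only two of the continuum many subsets of $x$, so one might expect a far more elementary argument. Our main theorem shows that there is none.

\begin{theorem}\label{thm:intro-main}
The following are equivalent over \ACA.
\begin{enumerate}
\item The shift graph has no Borel 3-coloring.
\item The shift graph has no Borel coloring with finitely many colors.
\item For every set $Z$ and every well-order $\alpha$, there is a countable coded $\omega$-model of \ACA{} which contains $Z$ and $\alpha$ and believes that the $\alpha$th hyperjump of $Z$ exists.
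\end{enumerate}
\end{theorem}

Here Borel codes are taken to be completely determined, as in \cite{ADMSW,TWW}, so no strength is hidden in evaluating them. The number three is optimal, since \ATR{} rules out a Borel 2-coloring by a category argument. When (3) fails, many other graphs become colorable along with the shift graph. Write \BI{} for the scheme of transfinite induction for all formulas.

\begin{theorem}\label{thm:intro-model}
There is an $\omega$-model of $\PCA+\BI$ in which every graph generated by a Borel function, and every hyperfinite locally finite acyclic Borel graph, has a Borel 3-coloring.
\end{theorem}

Even colorings of finite Borel rank carry the full $\Pi^1_2$ strength of \PCA.

\begin{theorem}\label{thm:intro-scheme}
A $\Pi^1_2$ sentence is provable in \PCA{} if and only if it follows in \ACA{} from the scheme saying that the shift graph has no 3-coloring which is arithmetical in a parameter.
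\end{theorem}

The Galvin--Prikry theorem itself is equivalent to $\Pi^1_1$ transfinite recursion, by a theorem of Tanaka \cite{Tanaka}, and its arithmetical case is equivalent to \PCA{} \cite[Section VI.6]{Simpson}. These reversals extract true hyperjumps from a homogeneous set. That is impossible here: the shift graph theorem is $\Pi^1_2$ over \ATR, so it holds in every $\beta$-model, whether or not hyperjumps exist there. Towsner \cite{Towsner} introduced $\Pi^1_2$ approximations to \PCA{} in order to measure theorems of this form. The closest earlier work is that of Suzuki and Yokoyama \cite{SY}. They showed that the instances of (3) with $\alpha$ a standard natural number axiomatize the $\Pi^1_2$ consequences of \PCA, and that relativized forms of the arithmetical Ramsey theorem do so as well. Theorem~\ref{thm:intro-scheme} uses the first of these results, and replaces the homogeneous set in the second by one monochromatic edge.

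The reversal combines three known ideas. A sufficiently fast growing function reduces ill-foundedness to K\"onig's lemma, as in the work on encodable sets going back to \cite{Solovay}. Di Prisco and Todor\v{c}evi\'c observed that the shift graph can be colored on the sets which fail to dominate a fixed function (see \cite{TV,BK}). Finally, Friedman \cite{Friedman} obtained strength from $\Pi^1_2$ statements about Borel functions by building models out of invariant data. We attach to each $x$ a candidate hyperjump hierarchy which depends only on the component of $x$. Either the candidate is correct in an $\omega$-model, or it yields a function which $x$ fails to dominate, and we use this function to color the component.

We do not determine the strength of Marks' coloring theorem \cite{Marks}, which was asked about in \cite{TWW}. We do obtain a lower bound for its hyperfinite strengthening \cite{CJMST}; see Section~\ref{sub:graphs}.

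Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:escape} develops the method just described. Theorem~\ref{thm:intro-main} is proved in Section~\ref{sec:char}. The other two theorems are among the applications in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Our reference for subsystems of second order arithmetic is \cite{Simpson}. We regard the space $\Inf$ of infinite sets as a subset of $2^\N$, and list the elements of $x\in\Inf$ as $x(0)<x(1)<\cdots$. We write $x\subseteq^* y$ if $x\setminus y$ is finite. An object is \emph{uniformly arithmetical} in some others if one fixed arithmetical formula defines it from them.

\begin{definition}[\cite{ADMSW}]
A \emph{Borel code} is a well-founded tree $T\subseteq\N^{<\N}$ whose leaves are labeled by clopen subsets of $2^\N$ and whose other nodes are labeled by $\bigcup$ or $\bigcap$. An \emph{evaluation map} for $x$ is a function $T\to\{0,1\}$ which takes the value $1$ at a leaf just when $x$ is in its clopen set, at a union node just when it does so at some child, and at an intersection node just when it does so at every child. We write $x\in|T|$ if an evaluation map for $x$ takes the value $1$ at the root. The code is \emph{completely determined} if every $x$ has an evaluation map.
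\end{definition}

Evaluation maps are unique. In \ACA, the set defined by a fixed arithmetical formula with parameters has a completely determined code of finite height. In \ATR, all codes are completely determined, and Souslin's theorem holds: if a set and its complement are both $\Sigma^1_1$, then the set is Borel \cite[Section V.3]{Simpson}. We speak of \emph{Borel functions} only in \ATR, where they are the total functions with $\Sigma^1_1$ graphs. By Souslin's theorem such a function is computed by a Borel code, so \ATR{} can apply it to all terms of a sequence, or iterate it $\omega$ times.

\begin{definition}
A \emph{Borel $k$-coloring} of the shift graph is a list of completely determined codes $T_0,\dots,T_{k-1}$ such that the sets $|T_i|$ cover $\Inf$ and none of them contains both $x$ and $Sx$ for any $x\in\Inf$. The sentence $\SG_k$ says that there is no such coloring. The scheme \ASG{} consists of the universal closures of the formulas
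\[
\exists x\in\Inf\ \Bigl(\ \bigwedge_{i<3}\neg\varphi_i(x)\ \vee\ \bigvee_{i<3}\bigl(\varphi_i(x)\wedge\varphi_i(Sx)\bigr)\Bigr),
\]
where $\varphi_0,\varphi_1,\varphi_2$ are arithmetical and may have further free variables.
\end{definition}

A \emph{coded $\omega$-model} is a sequence of sets $M=\langle (M)_e:e\in\N\rangle$. The truth in $M$ of any fixed formula is arithmetical in $M$. We write $N\subseteq_\beta M$ if $N\subseteq M$ and the two models agree on $\Sigma^1_1$ statements with parameters from $N$.

Fix a standard list $\langle T^Y_e:e\in\N\rangle$ of trees, uniformly computable from $Y$, such that the \emph{hyperjump}
\[
\HJ(Y)=\{e: T^Y_e\text{ has an infinite path}\}
\]
is $\Sigma^1_1(Y)$-complete, provably in \ACA. From $e$ and a string $\sigma$ we can compute an index for the tree of nodes of $T_e^Y$ that are comparable with $\sigma$. If $H=\langle H_a:a\in\alpha\rangle$ is indexed by a linear order, then $H_{<a}$ denotes $\langle H_b:b<_\alpha a\rangle$.

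\begin{definition}
The statement $\RFN(\alpha,Z)$ says that there is a coded $\omega$-model $M$ of \ACA{} containing $\alpha$, $Z$ and a sequence $H$ such that
\[
M\models\forall a\in\alpha\ \bigl(H_a=\HJ(Z\oplus H_{<a})\bigr).
\]
We write $\RFN(\alpha)$ for $\forall Z\,\RFN(\alpha,Z)$, and \RFN{} for the statement that $\RFN(\alpha)$ holds for every well-order $\alpha$.
\end{definition}

Thus \RFN{} is statement (3) of Theorem~\ref{thm:intro-main}. The sets $H_a$ need not be true hyperjumps, because $M$ may miss paths. For a standard number $n$, the sentence $\RFN(n)$ is equivalent to the principle called $\beta^1_0\RFN(n)$ in \cite{SY}.

We will use \RFN{} through the following lemma. The order $\omega\cdot\alpha$ consists of the pairs $(a,n)\in\alpha\times\N$, ordered lexicographically.

\begin{lemma}[\ACA]\label{lem:tower}
Suppose that $\alpha\leq_T Z$ is a well-order and $\RFN(\omega\cdot\alpha,Z)$ holds. Then there is a sequence $\langle N_a:a\in\alpha\rangle$ of coded $\omega$-models of \PCA{} such that $Z\in N_a$, $N_{<a}\in N_a$, and $N_b\subseteq_\beta N_a$ whenever $b<_\alpha a$.
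\end{lemma}

\begin{proof}
Let $M$ and $H$ witness $\RFN(\omega\cdot\alpha,Z)$, and put $Y_{a,n}=Z\oplus H_{<(a,n)}$. Let $(N_a)_{\langle n,e\rangle}$ be the set computed from $Y_{a,n}$ by the $e$th program, or $\emptyset$ if that program does not compute a set. In $M$, the set $Y_{a,n+1}$ computes $Y_{a,n}$ and its hyperjump. So $N_a$ is a Turing ideal closed under the hyperjump of $M$, and in particular under the Turing jump. An ill-founded $Y$-computable tree has a path computable from $\HJ(Y)$. Applying this in $M$ gives $N_a\subseteq_\beta M$. Hence $N_a$ agrees with $M$ about hyperjumps and satisfies \PCA. The sets $Y_{b,n}$ for $b<_\alpha a$ are uniformly computable from $Y_{a,0}$, so $N_{<a}$ is arithmetical in $Y_{a,0}$ and belongs to $N_a$. Finally, $N_b\subseteq_\beta N_a$ because both are $\beta$-submodels of $M$.
\end{proof}

In particular, $\RFN(\omega)$ implies \ATR{} over \ACA. Indeed, any well-order and parameter lie in a coded $\omega$-model of \PCA. That model contains the solution of any given arithmetical recursion along the well-order, and being a solution is an arithmetical property.

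\section{Escaping Domination}\label{sec:escape}

This section constructs colorings from a failure of \RFN. For the later applications it is convenient to work with sequences $\bx=\langle x_k:k\in\N\rangle$ of infinite sets. A single infinite set is identified with the corresponding constant sequence.

\begin{definition}
The sequence $\bx$ \emph{dominates} $f\colon\N\to\N$ if there are $k$ and $j$ such that $f(n)\leq x_k(n+j)$ for all $n$. An operation on sequences is \emph{invariant} if it has the same value at any two sequences which dominate the same functions. An \emph{escaping function} is an invariant operation $F$ which assigns to each $\bx$ a function $F(\bx)$ that $\bx$ does not dominate.
\end{definition}

Note that $x$ and $Sx$ dominate the same functions. For constant $F$, the next argument is the observation of Di Prisco and Todor\v{c}evi\'c mentioned above; our marks are essentially those of \cite[Section 4]{BK}.

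\begin{lemma}[\ACA]\label{lem:color}
Suppose that for each $x\in\Inf$ we are given a function $F(x)$ which $x$ does not dominate, and that $F(x)=F(Sx)$. Then there is $c(x)\in\{0,1,2\}$, uniformly arithmetical in $x$ and $F(x)$, such that $c(x)\neq c(Sx)$ for all $x$.
\end{lemma}

\begin{proof}
Let $f=F(x)$. Since $x$ dominates every bounded function, $f$ is unbounded. Let $\iota(m)$ be the least $n$ with $m<f(n)$. Then $\iota$ is nondecreasing and tends to infinity, and it is the same for all the sets $S^jx$. Call $x$ \emph{marked} if
\[
\iota(x(0))=\iota(x(1))<\iota(x(2)).
\]
The sets $x$ and $Sx$ are not both marked.

Some $S^jx$ is marked. Otherwise the sequence $\iota(x(j))$ is strictly increasing, since any run of equal values has an end. Then $\iota(x(n+1))>n$, and so $f(n)\leq x(n+1)$, for all $n$. This says that $x$ dominates $f$.

Let $d(x)$ be the least $j$ such that $S^jx$ is marked. Put $c(x)=0$ if $d(x)=0$, put $c(x)=1$ if $d(x)$ is odd, and put $c(x)=2$ otherwise. If $d(x)=0$ then $d(Sx)>0$, and if $d(x)>0$ then $d(Sx)=d(x)-1$. In both cases the colors differ.
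\end{proof}

To find escaping functions, we change the definition of the hyperjump so that only dominated paths count. For a tree $T\subseteq\N^{<\N}$, let $T[\bx]$ be the set of initial segments of those paths through $T$ which $\bx$ dominates, and let
\[
\HJ_\bx(Y)=\{e:T_e^Y[\bx]\neq\emptyset\}.
\]
Both operations are invariant by definition.

\begin{lemma}[\ACA]\label{lem:hj}
\
\begin{enumerate}
\item The tree $T[\bx]$ is uniformly arithmetical in $T$ and $\bx$. If it is nonempty, it uniformly computes a path through $T$.
\item The set $\HJ_\bx(Y)$ is uniformly arithmetical in $Y$ and $\bx$.
\item Let $M$ be a coded $\omega$-model of \ACA{} containing $Y$ and $\HJ_\bx(Y)$. If $\bx$ dominates every function in $M$, then $M$ believes that $\HJ_\bx(Y)$ is the hyperjump of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By K\"onig's lemma, $\sigma\in T[\bx]$ if and only if, for some $k$ and $j$, there are infinitely many $\tau\in T$ which are comparable with $\sigma$ and satisfy $\tau(n)\leq x_k(n+j)$ for all $n<|\tau|$. The tree $T[\bx]$ has no dead ends, so it computes its own leftmost path. This gives (1) and (2).

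For (3), if $T^Y_e$ has a path in $M$, then that path is dominated, so $e\in\HJ_\bx(Y)$. Conversely, suppose $e\in\HJ_\bx(Y)$. The tree $T^Y_e[\bx]$ is computable from $\HJ_\bx(Y)$, by asking about the subtree of nodes comparable with each $\sigma$. So $T^Y_e$ has a path in $M$, by (1).
\end{proof}

The model in (3) does not have to contain $\bx$. This is what will let us choose it invariantly. To produce such a model by an arithmetical definition, we need one more lemma. A \emph{jump hierarchy} over $Y$ along a well-order $\alpha$ is a sequence $J$ such that $J_a=(Y\oplus J_{<a})'$ for all $a\in\alpha$. In \ACA{} there is at most one, and \ATR{} is equivalent to the assertion that there always is one \cite[Section VIII.3]{Simpson}.

\begin{lemma}[\ACA]\label{lem:jump}
There is an operation, uniformly arithmetical in $\bx$, $Y$ and $\alpha$ and invariant in $\bx$, with the following property. If $\alpha$ is a well-order, the operation returns either the jump hierarchy over $Y$ along $\alpha$ or a function which $\bx$ does not dominate, and it indicates which.
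\end{lemma}

\begin{proof}
Add a greatest element $\infty$ to $\alpha$. For $a\leq\infty$, let $J^a$ be the jump hierarchy over $Y$ along the predecessors of $a$, if it exists. The statement that $J$ is this hierarchy has the form $\forall n\,\exists m\,R(J,a,n,m)$, where $R$ is uniformly decidable from $J\oplus Y\oplus\alpha$. When $J^a$ exists, let $p_a(n)$ code the $n$th bit of $J^a$ together with the least $m$ such that $R(J^a,a,n,m)$. Being a function of this form is a $\Pi^0_1$ condition. So there are trees $U_a$, uniformly computable from $Y\oplus\alpha$, such that $p_a$ is the only path through $U_a$ if $J^a$ exists, and $U_a$ has no path otherwise.

Call $a$ \emph{good} if $U_a[\bx]\neq\emptyset$. This is arithmetical and invariant. If $a$ is good, then $p_a$ and $J^a$ exist and are uniformly arithmetical in $a,\bx,Y,\alpha$, by Lemma~\ref{lem:hj}(1). If $\infty$ is good, return $J^\infty$. Otherwise let $a$ be the least element which is not good. By uniqueness the hierarchies $J^b$ for $b<a$ cohere, and so
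\[
J^a=\bigl\langle (Y\oplus J^b)':b<a\bigr\rangle
\]
exists and is uniformly arithmetical. So is $p_a$. Since $a$ is not good, $\bx$ does not dominate $p_a$. Return $p_a$.
\end{proof}

We can now prove the result on which all the reversals rest.

\begin{theorem}\label{thm:escape}
\
\begin{enumerate}
\item \ACA{} proves that if \ATR{} fails, then there is an escaping function which is arithmetical in a parameter.
\item For each standard $n$, \ACA{} proves that if $\RFN(n)$ fails, then there is an escaping function which is arithmetical in a parameter.
\item \ATR{} proves that if \RFN{} fails, then there is a Borel escaping function.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma~\ref{lem:jump} to a set $Y$ and a well-order $\alpha$ which have no jump hierarchy. The operation must always return a function.

For (2) and (3), fix a well-order $\alpha$ and a set $Z$ such that $\RFN(\alpha,Z)$ fails. Given $\bx$, define $H^\bx$ by the recursion
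\[
H^\bx_a=\HJ_\bx(Z\oplus H^\bx_{<a})\qquad(a\in\alpha).
\]
In case (2) there are $n$ steps, so $H^\bx$ is uniformly arithmetical in $\bx$ and $Z$. In case (3) this is an arithmetical transfinite recursion. It has a unique solution, and so $\bx\mapsto H^\bx$ is Borel. In both cases $H^\bx$ is invariant, because two sequences which dominate the same functions give the same recursion.

Apply Lemma~\ref{lem:jump} to $Y=Z\oplus\alpha\oplus H^\bx$ and the well-order $\omega$. If it returns a function, let $F(\bx)$ be that function. Otherwise it returns the sequence $J$ of finite jumps of $Y$. Listing the sets computable from some $J_m$ by their indices, we obtain a coded $\omega$-model $M$ of \ACA{} which contains $Y$ and is uniformly arithmetical in $J$. If $\bx$ dominated every function in $M$, then $M$ and $H^\bx$ would witness $\RFN(\alpha,Z)$, by Lemma~\ref{lem:hj}(3). So we may let $F(\bx)$ be the first function in the list $M$ which $\bx$ does not dominate.

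Every step of this definition is invariant, including the order in which $M$ is listed. Moreover $F(\bx)$ is uniformly arithmetical in $\bx$, $H^\bx$, $Z$ and $\alpha$.
\end{proof}

\section{Characterization of the Shift Graph Theorem}\label{sec:char}

We prove Theorem~\ref{thm:intro-main} with one more equivalent, a $\Pi^1_2$ form of the Galvin--Prikry theorem.

\begin{theorem}\label{thm:main}
The following are equivalent over \ACA.
\begin{enumerate}
\item $\SG_3$.
\item $\forall k\,\SG_k$.
\item For every set $Z$ and all Borel codes $T_0,\dots,T_{k-1}$, there are a coded $\omega$-model $N$ of \PCA{} containing them and an infinite $B\in N$, such that each $|T_i|$ contains either all or none of the infinite subsets of $B$ that lie in $N$.
\item \RFN.
\end{enumerate}
\end{theorem}

To get (3) from (4), we run a fusion proof of the Galvin--Prikry theorem along a tower of models, spending one model on each node of the code. A \emph{table} is a pair $(B,v)$, where $B$ is infinite and $v(b,s)\in\{0,1\}$ is defined for $b\in B$ and $s\subseteq[0,b]$. The step taken at each node is the following standard consequence of the open Ramsey theorem.

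\begin{prop}[\PCA]\label{prop:fusion}
Let $A$ be infinite, and let $\langle P_{b,s}:b\in\N,\ s\subseteq[0,b]\rangle$ be a sequence of subsets of $\Inf$ which are all open or all closed. Then there is a table $(B,v)$ with $B\subseteq A$ such that, for all $b\in B$, all $s\subseteq[0,b]$ and all infinite $y\subseteq B\setminus[0,b]$,
\[
y\in P_{b,s}\iff v(b,s)=1.
\]
\end{prop}

\begin{proof}
Take a coded $\beta$-model $W$ containing $A$ and the sequence. It satisfies \ATR{} \cite[Section VII.2]{Simpson}, and hence the open Ramsey theorem \cite[Section V.9]{Simpson}. By arithmetical induction, $W$ believes that every infinite set has an infinite subset which is homogeneous for any given finite number of the sets $P_{b,s}$. Homogeneity is $\Pi^1_1$, so such a subset really is homogeneous.

Let $A_0=A$. Given $A_i\in W$, put $b_i=\min A_i$. Let $A_{i+1}$ be the first infinite subset of $A_i\setminus\{b_i\}$ in $W$ which $W$ believes to be homogeneous for every $P_{b_i,s}$. This is an arithmetical recursion on indices. Put $B=\{b_i:i\in\N\}$, and let $v(b_i,s)=1$ just when $A_{i+1}\in P_{b_i,s}$. Since $B\setminus[0,b_i]\subseteq A_{i+1}$, this table works.
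\end{proof}

A table $(B,v)$ assigns a value to each infinite $x\subseteq^*B$. Namely, let $b$ be the least element of $B$ such that $x\setminus[0,b]\subseteq B$, and put
\[
\val_{B,v}(x)=v(b,\,x\cap[0,b]).
\]
This value is constant on the infinite subsets of $B\setminus\{\min B\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (3) $\Rightarrow$ (2), consider $B$ and $SB$. The implication (2) $\Rightarrow$ (1) is trivial.

(1) $\Rightarrow$ (4). If \ATR{} fails, then Theorem~\ref{thm:escape}(1) and Lemma~\ref{lem:color} give an arithmetical 3-coloring, whose color classes have completely determined codes. So \ATR{} holds. If \RFN{} fails, then Theorem~\ref{thm:escape}(3) and Lemma~\ref{lem:color} give a 3-coloring with $\Sigma^1_1$ color classes. These partition $\Inf$, so they are Borel by Souslin's theorem.

(4) $\Rightarrow$ (3). As noted after Lemma~\ref{lem:tower}, we may use \ATR. Let $T$ be the code with a union at the root and $T_0,\dots,T_{k-1}$ as its immediate subtrees. We may assume that $Z$ computes $T$ and its labels. Let $<$ be the Kleene--Brouwer order of $T$, with a greatest element $\infty$ added. It is a well-order in which every node comes after its children. Apply Lemma~\ref{lem:tower} to this order, obtaining models $N_\sigma$ for $\sigma\in T\cup\{\infty\}$.

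We will choose a table $(B_\sigma,v_\sigma)\in N_\sigma$ for each $\sigma\in T$, and write $\val_\sigma$ for its value function. Say that $x$ \emph{passes} $\sigma$ if one of the following holds:
\begin{itemize}
\item $\sigma$ is a leaf and $x$ is in its clopen set;
\item $\sigma$ is a union node and $\val_\tau(x)=1$ for some child $\tau$ of $\sigma$;
\item $\sigma$ is an intersection node and $\val_\tau(x)=1$ for every child $\tau$ of $\sigma$.
\end{itemize}
The requirements on the table at $\sigma$ are:
\begin{enumerate}
\item[(a)] $B_\sigma\subseteq^*B_\tau$ for all $\tau<\sigma$;
\item[(b)] for every infinite $x\subseteq^*B_\sigma$ in $N_\sigma$, we have $\val_\sigma(x)=1$ if and only if $x$ passes $\sigma$.
\end{enumerate}
Let $e_\sigma$ be the least index in $N_\sigma$ of a table which satisfies (a) and (b) with respect to the earlier choices, or $0$ if there is none. This is an arithmetical recursion, so the sequence of indices exists by \ATR. The part of the recursion below $\sigma$ mentions only $T$ and $N_{<\sigma}$. The model $N_\sigma$ contains these and satisfies \ATR, so it contains a solution of that part. Solutions are unique, because the order really is a well-order. Hence the sequence of choices made below $\sigma$ belongs to $N_\sigma$.

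We show by arithmetical transfinite induction that a suitable table always exists. Suppose this holds below $\sigma$, and work in $N_\sigma$. By (a), the sets $B_\tau$ for $\tau<\sigma$ form a countable chain under $\subseteq^*$. So there is an infinite $A$ with $A\subseteq^*B_\tau$ for all $\tau<\sigma$. Fix $b$ and $s\subseteq[0,b]$. For each child $\tau$ of $\sigma$, let $m\geq b$ be the least element of $B_\tau$ such that $A\setminus[0,m]\subseteq B_\tau$. For infinite $y\subseteq A\setminus[0,b]$, the value $\val_\tau(s\cup y)$ depends only on $y\cap[0,m]$. So we can form a sequence of sets $P_{b,s}$ such that, for these $y$,
\[
y\in P_{b,s}\iff s\cup y\text{ passes }\sigma.
\]
The sets are open if $\sigma$ is a leaf or a union node, and closed if it is an intersection node. The table given by Proposition~\ref{prop:fusion} satisfies (a), since $B\subseteq A$. It satisfies (b), as we see by writing $x=s\cup y$ with $s=x\cap[0,b]$, for the $b$ in the definition of $\val_{B,v}(x)$. This completes the induction.

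Put $N=N_\infty$. Requirement (b) says that $N_\sigma$ satisfies a $\Pi^1_1$ statement with parameters in $N_\sigma$. Since $N_\sigma\subseteq_\beta N$, it holds for all $x\in N$ as well. Now let $x\in N$ be an infinite subset of $B_{\langle\rangle}$. By (a), $x\subseteq^*B_\sigma$ for all $\sigma\in T$. So (b) says exactly that $\sigma\mapsto\val_\sigma(x)$ is an evaluation map for $x$. Finally, let
\[
B=B_{\langle\rangle}\cap\bigcap_{i<k}\bigl(B_{\langle i\rangle}\setminus\{\min B_{\langle i\rangle}\}\bigr).
\]
This set is infinite and lies in $N$, and each $\val_{\langle i\rangle}$ is constant on its infinite subsets.
\end{proof}

\section{Applications}\label{sec:app}

We first locate the shift graph theorem among the usual systems. We then use escaping functions to show that several other statements have the same strength.

\subsection{Unprovability}

\begin{cor}\label{cor:model}
There is an $\omega$-model of $\PCA+\BI$ in which \RFN{} fails and the shift graph has a Borel 3-coloring.
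\end{cor}

\begin{proof}
Let $U$ be the theory $\PCA+\BI$. By Friedman's $\omega$-model incompleteness theorem \cite[Section VIII.5]{Simpson}, $U$ has an $\omega$-model $\mathcal M$ which contains no coded $\omega$-model of $U$. Suppose that $\RFN(\omega\cdot2,\emptyset)$ holds in $\mathcal M$. Lemma~\ref{lem:tower} then gives coded $\omega$-models $N_0\in N_1$ of \PCA{} in $\mathcal M$, with $N_0\subseteq_\beta N_1$. Every set definable over $N_0$ is arithmetical in $N_0$, and so lies in $N_1$. Every well-order of $N_0$ remains one in $N_1$. Therefore $N_0$ satisfies \BI, contrary to the choice of $\mathcal M$. So \RFN{} fails in $\mathcal M$, and Theorem~\ref{thm:main} applies.
\end{proof}

Unlike the colorings of \cite{TWW}, this one is defined without nonstandard ordinals. It comes from an arithmetical recursion of length $\omega\cdot2$ with no parameters.

Over \ATR, the sentence $\SG_3$ is $\Pi^1_2$. It says that, given three labeled trees, either one of them has a path, or some $x$ and some evaluation maps show that they do not form a coloring. So $\SG_3$ holds in every $\beta$-model, and it is incomparable with \PCA. Nor is it provable in $\Sigma^1_2\text{-}\mathsf{AC}_0$, which is $\Pi^1_3$-conservative over \PCA{} \cite[Section IX.4]{Simpson}.

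By contrast, \ATR{} proves $\SG_2$. It proves that Borel sets have the property of Baire \cite{DFSW}, so one color class of a Borel 2-coloring would be comeager among the sets beginning with some finite nonempty $s$. Fix $a>\max s$. For a sufficiently generic $y$ above $a$, both $s\cup y$ and $s\cup\{a\}\cup y$ are in that class. But they are joined through $y$ by a walk of odd length $2|s|+1$.

\subsection{Arithmetical Colorings}

We use two results of Suzuki and Yokoyama \cite[Section 3]{SY}. First, every $\Pi^1_2$ theorem of \PCA{} is provable in $\ACA+\RFN(n)$ for some standard $n$. Second, $\ACA+\RFN(n)$ does not prove $\RFN(n+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:intro-scheme}]
The system \PCA{} proves that each arithmetical subset of $\Inf$ has the Ramsey property \cite[Section VI.6]{Simpson}, so it proves \ASG. Conversely, $\ACA+\ASG$ proves each $\RFN(n)$, by Theorem~\ref{thm:escape}(2) and Lemma~\ref{lem:color}. Hence it proves every $\Pi^1_2$ theorem of \PCA.
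\end{proof}

Thus \PCA{} excludes 3-colorings of each standard finite rank, but it cannot exclude all finite ranks at once.

\begin{cor}
It is consistent with \PCA{} that the shift graph has a 3-coloring given by Borel codes of finite height.
\end{cor}

\begin{proof}
Otherwise \PCA{} proves the $\Pi^1_2$ sentence saying that, for any three codes of finite height, some $x$ and some evaluation maps show that they do not form a coloring. This sentence is then provable in $\ACA+\RFN(n)$ for some $n$. But over \ACA{} it implies \ASG, and hence $\RFN(n+1)$.
\end{proof}

\subsection{Other Graphs}\label{sub:graphs}

The graph \emph{generated} by $u\colon2^\N\to2^\N$ joins $y$ to $u(y)$ whenever these differ. If $u$ is Borel, the Borel chromatic number of this graph is $1$, $2$, $3$ or $\aleph_0$ \cite{KST}. We show that the occurrence of the last value is equivalent to \RFN, so no other choice of function gives an easier example.

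\begin{prop}[\ATR]\label{prop:function}
\RFN{} holds if and only if some Borel function generates a graph with no Borel 3-coloring.
\end{prop}

\begin{proof}
If \RFN{} holds, take $S$ on the infinite sets and the identity elsewhere. If it fails, fix a Borel escaping function $F$, and let $u$ be Borel. For $y\neq u(y)$, let $\lambda(y)=2n+i$, where $n$ is the first position at which $y$ and $u(y)$ differ and $i$ is the bit of $y$ there. Then $\lambda(y)\neq\lambda(u(y))$ whenever both are defined. Call $y$ \emph{rising} if the numbers $\lambda(u^j(y))$ are all defined and strictly increasing, and in that case let $x_y$ be the set of these numbers. If $y$ is rising, then so is $u(y)$, and $x_{u(y)}=Sx_y$. Mark $y$ in each of the following cases:
\begin{itemize}
\item $u(y)=y$;
\item $\lambda(y)>\lambda(u(y))<\lambda(u^2(y))$, and $u(y)$ is not rising;
\item $y$ is rising, and $x_y$ is marked in the sense of Lemma~\ref{lem:color}.
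\end{itemize}
No edge has both ends marked. Every forward orbit contains a marked point. This is clear if it contains a fixed point, and follows from the proof of Lemma~\ref{lem:color} if it contains a rising point. Otherwise $\lambda$ decreases somewhere along the orbit, and the end of that descent gives a mark of the second kind. Now color each point according to the number of steps to the first marked point of its forward orbit, as in Lemma~\ref{lem:color}.
\end{proof}

We present a \emph{hyperfinite locally finite Borel graph} $G$ by Borel functions which list, for each vertex $y$, its finitely many neighbors and its finite classes $[y]_0\subseteq[y]_1\subseteq\cdots$ under an increasing sequence of equivalence relations. We require that $[y]_0=\{y\}$ and that $\bigcup_j[y]_j$ is the component of $y$. Conley and Miller \cite{CM} showed that a $k$-colorable graph of this kind has a Borel $(2k-1)$-coloring off a null set. When \RFN{} fails, nothing needs to be discarded. The last step of the proof is theirs, and the use of an undominated function to choose scales is in the spirit of \cite{FSV}.

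\begin{prop}[\ATR]\label{prop:hyperfinite}
\RFN{} fails if and only if, for all $k\geq1$, every hyperfinite locally finite Borel graph whose finite subgraphs are $k$-colorable has a Borel $(2k-1)$-coloring.
\end{prop}

\begin{proof}
The shift graph is acyclic and locally finite, and the relations of agreement from $j$ onward show that it is hyperfinite. This gives the direction from right to left.

For the other direction, fix a Borel escaping function $F$. We describe a construction on one component which does not depend on how the component is enumerated. It is arithmetical, apart from evaluating Borel functions and performing recursions of length $\omega$, so the resulting coloring is Borel. All distances are measured in $G$, and $\Ball(A,r)$ is the set of vertices within distance $r$ of $A$. A \emph{cluster} of a set $W$ is a class of the equivalence relation on $W$ generated by the pairs at distance at most $10$.

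For a vertex $y$, let $g_y(m)$ be the least $n>m$ such that, for some $j\leq n$, the class $[y]_j$ contains $\Ball(y,100m)$ and has diameter at most $n$. The function $g_y$ is nondecreasing, and its iterates $x_y(n)=g_y^n(0)$ are strictly increasing. Let $\bx$ list the sets $x_y$ for all $y$ in the component, and let $f=F(\bx)$. Put $t_0=\max(1,f(0))$ and $t_i=\max(f(i),100t_{i-1})$. For each $y$ there is $i\geq1$ with
\begin{equation}\label{eq:scale}
t_i\geq g_y(t_{i-1}).
\end{equation}
Otherwise, choosing $j$ with $t_0\leq x_y(j)$, induction gives $f(i)\leq t_i\leq x_y(i+j)$ for all $i$, so that $\bx$ dominates $f$.

For $i\geq1$, let $C_i(y)$ be $[y]_j$ for the largest $j\leq t_i$ such that this class has diameter at most $t_i$. The sets $C_i(y)$ partition the component. Let
\[
D_i=\{y:\Ball(y,100t_{i-1})\subseteq C_i(y)\}.
\]
By \eqref{eq:scale}, every vertex is in some $D_i$. The partition divides $D_i$ into pieces of diameter at most $t_i$ which are more than $100t_{i-1}$ apart.

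Put $W_0=\emptyset$. Let $K_i$ be the union of $D_i$ and all clusters of $W_{i-1}$ within distance $10$ of $D_i$, and let $W_i=W_{i-1}\cup\Ball(K_i,4)$. We claim that the clusters of $W_i$ have diameter at most $2t_i$. Assume this for $i-1$. Then $\Ball(K_i,4)$, together with all clusters of $W_{i-1}$ within distance $10$ of it, lies within distance $4t_{i-1}+24\leq28t_{i-1}$ of $D_i$. The $28t_{i-1}$-neighborhoods of distinct pieces of $D_i$ are more than $10$ apart. So a cluster of $W_i$ is either a cluster of $W_{i-1}$ or is contained in one such neighborhood. In the second case its diameter is at most $t_i+56t_{i-1}\leq2t_i$, which proves the claim. In particular, all these clusters are finite.

Let $Q_i\subseteq W_i$ be the set of vertices at distance exactly $4$ from $K_i$. Put $Q=\bigcup_iQ_i$ and $Q^+=\Ball(Q,1)$. Each point of $W_{i-1}$ either is in $K_i$ or is more than $10$ away from it. So $Q_i$ is at distance at least $4$ from every $Q_j$ with $j<i$. It follows that a connected subset of $Q^+$ lies within distance $1$ of a single cluster of a single $W_i$, and is finite. A path which starts in $D_i$ and avoids $Q_i$ stays inside one cluster of $W_i$. So the complement of $Q$ also has finite components.

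Using the lexicographically first coloring of each finite component, we get a coloring $c_1$ of $Q^+$ with colors $0,\dots,k-1$, and a coloring $c_2$ of the complement of $Q$ with colors $0,k,\dots,2k-2$. Give $y$ the color $c_2(y)$ if $y\notin Q^+$, or if $y\notin Q$ and $c_2(y)\neq0$. Otherwise give it the color $c_1(y)$. Suppose that adjacent vertices $y$ and $z$ get the same color. Then one of them, say $y$, is colored by $c_1$, the other is colored by $c_2$, and the common color is $0$. Hence $z\notin Q^+$, so $y\notin Q$, and therefore $c_2(y)=0=c_2(z)$. This is impossible.
\end{proof}

Theorem~\ref{thm:intro-model} follows from Corollary~\ref{cor:model} and these two propositions.

Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} used Borel determinacy to construct hyperfinite acyclic Borel graphs of degree at most $d$ with no Borel $d$-coloring. By Proposition~\ref{prop:hyperfinite}, the existence of such a graph for any $d\geq3$ implies \RFN{} over \ATR. So no argument by measure or category, however indirect, can prove their theorem if it can be carried out in $\PCA+\BI$. We do not claim that this lower bound is sharp.

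\subsection{Borel Diagonalization}

Friedman's Borel diagonalization theorem \cite{Friedman} says that Cantor's diagonal argument cannot be made both Borel and independent of the enumeration. Our method gives the exact strength of the corresponding statement about the diagonal argument for rates of growth.

\begin{cor}[\ATR]
\RFN{} is equivalent to the following statement. If $G\colon(\N^\N)^\N\to\N^\N$ is Borel and $G(\langle h_k\rangle)$ depends only on the set $\{h_k:k\in\N\}$, then there is a sequence $\langle h_k\rangle$ such that $G(\langle h_k\rangle)$ is eventually bounded by one of the functions $h_k$.
\end{cor}

\begin{proof}
If \RFN{} fails, take a Borel escaping function $F$. Put $x_k(n)=n+\max_{i\leq n}h_k(i)$ and $G(\langle h_k\rangle)=F(\langle x_k\rangle)$. A function which is eventually bounded by $h_k$ is dominated by $x_k$, so $G$ is a counterexample.

Conversely, let $G$ be a counterexample. For $x\in\Inf$, let $F(x)$ be the value of $G$ on a list of the increasing enumerations of all sets that differ finitely from $x$. Then $F(x)=F(Sx)$. The list includes every $S^jx$, so $x$ does not dominate $F(x)$. By Lemma~\ref{lem:color} the shift graph has a Borel 3-coloring, and so \RFN{} fails.
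\end{proof}

\end{document}
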